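\documentclass[letterpaper, 11pt]{amsart}

\usepackage{fullpage, amsthm, amsmath, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}

\title[Specht and Schubert modules of affine diagrams]{Diagrams of affine permutations, Specht modules and Schubert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SP}{\mathfrak{S}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\AF}{\widetilde{F}}
\newcommand{\ASigma}{\widetilde{\Sigma}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\mm}{\mathsf{m}}
\DeclareMathOperator{\ch}{ch}
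\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the theory of Specht and Schubert modules from finite permutations to all affine permutations: (1) the Young symmetrizer of the diagram of an affine permutation of length $\ell$ generates a module over $\ZZ^\ell\rtimes\Sigma_\ell$, whose rank is the number of reduced words and whose $\ZZ^\ell$-homology has the affine Stanley symmetric function as its Euler characteristic; (2) the flagged version is a module over the Iwahori algebra with a basis indexed by balanced labellings, and its character is a Schubert polynomial for a $q$-deformation of the cohomology of the affine flag variety. We show that these Schubert modules have a Cohen--Macaulay property, and that every module with this property has a Schubert positive character. It follows that plethysm by a Schur function preserves affine Schubert positivity and affine Schur positivity.
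\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Rothe diagram} $D(w)$ of a permutation $w\in\Sigma_n$ determines two representations. Its Young symmetrizer generates a \emph{Specht module} whose Frobenius characteristic is the Stanley symmetric function of $w$ \cite{Kr,RS}. A flagged version of the construction, due to Kra\'skiewicz and Pragacz \cite{KP}, gives a \emph{Schubert module} whose character is the Schubert polynomial. Fomin, Greene, Reiner, and Shimozono \cite{FGRS} showed that the \emph{balanced labellings} of $D(w)$ index a basis of this module. Schubert modules have since become a source of positivity theorems. Watanabe \cite{Wat} used them to prove that the plethysm of a Schur function with a Schubert polynomial is Schubert positive, and they underlie Lam's recent counting rule for Schubert structure constants \cite{Lam26}.

Yoo and Yun \cite{YY} defined diagrams and balanced labellings for \emph{affine} permutations, and proved that the column-strict labellings generate Lam's affine Stanley symmetric function $\AF_w$ \cite{Lam06}. Their flag conditions apply only to finite permutations, and they do not construct modules. Indeed $\AF_w$ need not be Schur positive, so in general it is not the characteristic of a representation of a symmetric group. Postnikov \cite{Pos} conjectured that for toric shapes a truncation of $\AF_w$ is the character of a Schur module. Pawlowski \cite{Paw} proved this, and more generally realized the part of $\AF_w$ inside a $k\times(n-k)$ rectangle when $w$ is a bounded affine permutation. On the dual side, Kato \cite{Kato}, following Chen and Haiman \cite{Chen}, realized $k$-Schur functions by finite-dimensional modules over $\CC[z_1,\dots,z_\ell]\rtimes\Sigma_\ell$.

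In this paper we construct both modules for every affine permutation, with no truncation. We first observe that the row and column groups of an affine diagram with $\ell$ cells are naturally subgroups of $\ZZ^\ell\rtimes\Sigma_\ell$. Its Young symmetrizer therefore generates a module $\Sp(w)$ over this infinite group. We prove in Theorem~\ref{thm:specht} that the rank of $\Sp(w)$ is the number of reduced words of $w$, and that
$$\AF_w=\sum_i(-1)^i\ch H_i(\ZZ^\ell;\Sp(w)).$$
Thus the negative Schur coefficients of $\AF_w$, and in particular those of cylindric skew Schur functions, come from higher homology.

Secondly, we find the flag conditions for affine diagrams. The labels must increase by a fixed amount from one period to the next. The resulting balanced labellings index a basis of a module $S_w$ over the Iwahori algebra (Theorem~\ref{thm:basis}). Its character $\SP_w$ is a polynomial in $x_1,\dots,x_n$ whose coefficients are series in a parameter $q$. The $\SP_w$ satisfy the divided difference recursion for the $q$-deformed reflection representation studied by Elias \cite{El} and by Elias, Juteau, and Young \cite{EJY}, and at $q=1$ their structure constants are those of the affine flag variety (Theorem~\ref{thm:schubert}). Lee \cite{Lee} gave polynomial representatives, in a different ring, for the undeformed Schubert classes.

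The loop variable of the Iwahori algebra also provides a new way to prove positivity. It makes $S_w$ a module over a ring of symmetric polynomials, and we show that the relevant weight spaces are free. A depth argument then shows that \emph{every} module with this property has a Schubert positive character (Theorem~\ref{thm:positive}). Since freeness passes to tensor products and direct summands, we obtain the affine analogue of Watanabe's plethysm theorem. In particular, the cone spanned by the affine Schur functions is closed under plethysm by Schur functions (Corollary~\ref{cor:plethysm}).

\begin{remark}
Watanabe proves that tensor products of finite Schubert modules are filtered by Schubert modules. Our positivity proof does not go through such a filtration, and we do not claim that one exists in the affine case.
\end{remark}

\section{Flagged Balanced Labellings and Schubert Modules}

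\subsection{Affine Permutations and Their Diagrams}

Fix $n\ge2$. The \emph{affine symmetric group} $\ASigma_n$ consists of the bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. For $a\in\ZZ$, the simple reflection $s_a$ exchanges $a+rn$ and $a+1+rn$ for all $r$. An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$, and $a$ is a \emph{descent} if $(a,a+1)$ is an inversion. Congruences between row indices are taken modulo $n$.

Following \cite{YY}, the \emph{diagram} of $w$ is
$$D(w)=\{(i,w(j))\mid i<j,\ w(i)>w(j)\},$$
drawn in matrix coordinates. Its elements are \emph{boxes}, and an orbit of boxes under $\tau(i,y)=(i+n,y+n)$ is a \emph{cell}. The number of cells is the length $\ell(w)$. The transpose of $D(w)$ is $D(w^{-1})$. If $a$ is a descent, then $(a,w(a+1))$ is the lowest box in its column, and $D(ws_a)$ is obtained by deleting its cell and applying $s_a$ to the row indices.

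Let $C_y$ be the set of rows that meet column $y$ of $D(w)$, and let $c_i(w)$ be the number of boxes in row $i$. The map $w\mapsto(c_1(w),\dots,c_n(w))$ is a bijection from $\ASigma_n$ to the set of vectors in $\NN^n$ having a zero entry \cite{BB}. In particular, \emph{every affine permutation diagram has an empty row}.

Given a proper subset of $\ZZ/n\ZZ$, multiply the corresponding simple reflections so that $s_{a+1}$ is to the left of $s_a$ whenever both occur. Such products are \emph{cyclically decreasing}, and their inverses are \emph{cyclically increasing}. The \emph{affine Stanley symmetric function} \cite{Lam06} is
$$\AF_w=\sum x_1^{\ell(v_1)}x_2^{\ell(v_2)}\cdots,$$
summed over the length-additive factorizations $w=v_1v_2\cdots$ into cyclically decreasing elements.

\subsection{Balanced Labellings with Drift}

Fix an integer $m\ge1$. We use variables $x_p$, $p\in\ZZ$, and $q$, subject to
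$$x_{p-m}=qx_p .$$

\begin{definition}[Balanced labellings]
A \emph{labelling with drift $m$} is a map $T:D(w)\to\ZZ$ with $T(i+n,y+n)=T(i,y)+m$. For $i<j$, put $T_{ij}=T(i,w(j))$ if $(i,j)$ is an inversion and $T_{ij}=-\infty$ otherwise. We call $T$ \emph{balanced} if, for every inversion $(i,k)$ and every $j$ with $i<j<k$,
\begin{equation}\label{eq:bal}
T_{ij}\le T_{ik}<T_{jk}\qquad\text{or}\qquad T_{jk}<T_{ik}\le T_{ij}.
\end{equation}
The \emph{weight} $x^T$ is the product of the $x_{T(i,y)}$ over the boxes with $1\le y\le n$.
\end{definition}

With drift $0$ and positive labels, \eqref{eq:bal} would describe the column-strict balanced labellings of Yoo and Yun, in the local form given by \cite[Lemma 2.6]{YY}.

\begin{definition}[Flags]
A \emph{flag} is a weakly increasing map $\ph:\ZZ\to\ZZ$ with $\ph(i+n)=\ph(i)+m$. Let $\B(w,\ph)$ be the set of balanced labellings with $T(i,y)\le\ph(i)$ for every box, and put
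$$\SP(w,\ph)=\sum_{T\in\B(w,\ph)}x^T\in\ZZ((q))[x_1,\dots,x_m].$$
If $\ph(a-1)<\ph(a)$, let $\ph^a$ be the flag obtained by subtracting $1$ from the values of $\ph$ on $a+n\ZZ$. We call $a$ a \emph{corner} of $\ph$ if $\ph(a-1)<\ph(a)=\ph(a+1)$.
\end{definition}

The removal of a largest label in \cite{FGRS} and \cite[Theorem 2.10]{YY} has the following substitute, in which the flag singles out the label to be removed.

\begin{lemma}\label{lem:labels}
Let $a$ be a corner of $\ph$, and let $p=\ph(a)$. If $a$ is not a descent of $w$, then $\B(w,\ph)=\B(w,\ph^a)$. If $a$ is a descent, then $\B(w,\ph)\setminus\B(w,\ph^a)$ consists of the $T\in\B(w,\ph)$ with $T_{a,a+1}=p$. Deleting this cell and applying $s_a$ to the rows is a bijection $T\mapsto T'$ from that set to $\B(ws_a,\ph^a)$.
\end{lemma}

\begin{proof}
Suppose that $T\in\B(w,\ph)$ has $T_{ak}=p$ with $k>a+1$. Since $T_{a+1,k}\le p$, the triple $(a,a+1,k)$ must satisfy the second alternative in \eqref{eq:bal}. Hence $a$ is a descent and $T_{a,a+1}=p$. This proves the first two assertions.

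Now let $T$ be any labelling bounded by $\ph$ with $T_{a,a+1}=p$. We claim that $T$ is balanced if and only if $T'$ is. If a triple contains no translate of the pair $\{a,a+1\}$, then $s_a$ preserves its order, and the conditions on $T$ and $T'$ agree. For the triples $(a,a+1,k)$ of $T$ and $(a,a+1,s_ak)$ of $T'$, both conditions say that $T_{a+1,k}<T_{ak}$ whenever $(a+1,k)$ is an inversion of $w$. For the triples $(i,a,a+1)$ and $(s_ai,a,a+1)$, we use $\ph(i)<p$. Both conditions then say that $T_{ia}\le T_{i,a+1}$ whenever $(i,a)$ is an inversion of $w$. This proves the claim.

Since $\ph(a)=\ph(a+1)$, we obtain a bijection onto $\B(ws_a,\ph)$. By the first assertion, this set equals $\B(ws_a,\ph^a)$.
\end{proof}

Put $\gamma(w,a)=q^{\lfloor(w(a+1)-1)/n\rfloor}$ if $a$ is a descent of $w$, and $\gamma(w,a)=0$ otherwise. The deleted cell contributes $\gamma(w,a)x_p$ to $x^T$. Hence for every corner $a$,
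\begin{equation}\label{eq:rec}
\SP(w,\ph)-\SP(w,\ph^a)=\gamma(w,a)\,x_{\ph(a)}\,\SP(ws_a,\ph^a)=\gamma(w,a)\,x_{\ph(a)}\,\SP(ws_a,\ph).
\end{equation}

\subsection{Schubert Modules and Products of Minors}

Let $V$ be a vector space over an infinite field, with basis $e_p$, $p\in\ZZ$. We give $e_p$ the weight $x_p$ and define an operator $z$ by $ze_p=e_{p-m}$. Let $V_p$ be the span of the $e_r$ with $r\le p$, and let $\hV_p$ consist of their possibly infinite linear combinations. We write $f(p)$ for the coefficient of $e_p$ in $f$. For a flag $\ph$, put
$$X_\ph=\{(f_i)_{i\in\ZZ}\mid f_i\in\hV_{\ph(i)},\ f_{i-n}=zf_i\}.$$
This is an affine space with coordinates $f_i(p)$, where $1\le i\le n$ and $p\le\ph(i)$.

\begin{definition}[Schubert modules]
The \emph{Schubert module} $S(w,\ph)$ is the span of the vectors
$$\bigotimes_{y=1}^n\ \bigwedge_{i\in C_y}f_i\ \in\ \bigotimes_{y=1}^n{\textstyle\bigwedge^{|C_y|}}V,$$
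where $f\in X_\ph$ and all $f_i$ lie in $V$.
\end{definition}

This space is the sum of its weight spaces. It is a module over the Lie algebra $\bb$ of endomorphisms of $V$ that commute with $z$ and preserve every $V_p$. This is the \emph{Iwahori subalgebra} of $\mathfrak{gl}_m[z]$. The coordinates of the displayed vector are the products of minors
$$\Delta_T(f)=\prod_{y=1}^n\det\bigl(f_i(T(i',y))\bigr)_{i,i'\in C_y},$$
where $T$ runs over labellings with drift $m$. Each determinant depends only on $y$ modulo $n$. As in the finite case \cite{Mag}, the span $E(w,\ph)$ of the polynomials $\Delta_T$ on $X_\ph$ is the graded dual of $S(w,\ph)$, and $\Delta_T$ is dual to the weight $x^T$.

We will describe $E(w,\ph)$ by orders of vanishing. For $b,y\in\ZZ$, put
$$I_w(b,y)=\{i\le b\mid w(i)>y\},\qquad d_w(b,y)=\#\{j>b\mid w(j)\le y\}.$$
Let $P(w,\ph)$ be the space of polynomials $F$ on $X_\ph$ that are homogeneous of degree $c_i(w)$ in $f_i$ for $1\le i\le n$ and satisfy, for all $b$ and $y$,
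\begin{equation}\label{eq:van}
\ord_fF\ge d_w(b,y)\quad\text{whenever the vectors $f_i$, $i\in I_w(b,y)$, are linearly dependent.}
\end{equation}
Here $\ord_fF$ is the order of vanishing of $F$ at the point $f$. The condition is unchanged when $(b,y)$ is translated by $(n,n)$.

\begin{theorem}\label{thm:basis}
For every affine permutation $w$ and every flag $\ph$, we have $E(w,\ph)=P(w,\ph)$, and the $\Delta_T$ with $T\in\B(w,\ph)$ form a basis of this space. In particular,
$$\ch S(w,\ph)=\SP(w,\ph).$$
\end{theorem}

The proof lifts \eqref{eq:rec} to an exact sequence. For finite permutations, a closely related filtration was constructed by Anderson \cite{And}, starting from a recursion of Nadeau, Spink, and Tewari \cite{NST}. We need two lemmas.

\begin{lemma}\label{lem:contain}
$E(w,\ph)\subseteq P(w,\ph)$.
\end{lemma}

\begin{proof}
The degrees of $\Delta_T$ are correct. Suppose that there is a nontrivial relation among the $f_i$ with $i\in I=I_w(b,y)$. If $j>b$ and $w(j)\le y$, then $I\subseteq C_{w(j)}$. Write $w(j)=y_0+rn$ with $1\le y_0\le n$. Applying $z^r$, we get a relation among the $f_i$ with $i\in C_{y_0}$. Different $j$ with the same $y_0$ give relations with different largest indices, so these relations are independent. Thus the coranks of the $n$ matrices in $\Delta_T(f)$ add up to at least $d_w(b,y)$. A determinant vanishes to order at least the corank.
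\end{proof}

\begin{lemma}[Division]\label{lem:division}
Let $a$ be a corner of $\ph$, let $p=\ph(a)$, and let $\xi=f_a(p)$, so that $X_{\ph^a}=\{\xi=0\}$. Define an involution $\sigma$ of $X_\ph$ by $(\sigma f)_i=f_{s_a(i)}$. Suppose that $F=\xi G$ lies in $P(w,\ph)$.
\begin{enumerate}[\rm(1)]
\item If $a$ is not a descent of $w$, then $F=0$.
\item If $a$ is a descent of $w$, then $G\circ\sigma\in P(ws_a,\ph)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $b=a+1$ and $y=w(a)-1$. Then $a,a+1\in I_w(b,y)$ and $d_w(b,y)=c_a(w)$. As a function of $f_a$ alone, $F$ is therefore homogeneous of degree $c_a(w)$ and vanishes to that order at $f_a=f_{a+1}$. Such a polynomial is unchanged by adding a multiple of $f_{a+1}$ to $f_a$. If $f_{a+1}(p)\ne0$, we can make $\xi$ vanish in this way. Hence $F=0$.

(2) We first show that $G$ itself satisfies \eqref{eq:van} when $b\not\equiv a$. Let $\sum t_if_i=0$ be a nontrivial relation supported on $I=I_w(b,y)$, and let $j$ be the largest index with $t_j\ne0$. The terms with $i\equiv j$ add up to $u(z)f_j$, where $u$ is a polynomial with $u(0)\neq0$. Since $u$ is invertible as a power series, the relation can be solved for $f_j$ in terms of the other residue classes.

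It suffices to find a family $f^\ep\in X_\ph$, polynomial in $\ep$, such that $f^0=f$, the $f_i^\ep$ with $i\in I$ are dependent for every $\ep$, and $\xi(f^\ep)$ is not identically zero. Indeed, $G$ then vanishes to order at least $d_w(b,y)$ at almost all $f^\ep$, and hence at $f^0$. All changes below are made periodically. When $j\equiv a$ we translate so that $j=a$; then $b\ge a+1$.

\begin{enumerate}
\item[Case 1.] $j\not\equiv a$. Replace $f_a$ by $f_a+\ep e_p$ and solve the relation for $f_j$. The solution lies in $\hV_{\ph(j)}$, and $\xi(f^\ep)=\xi(f)+\ep$.

\item[Case 2.] $j=a$ and $w(a+1)>y$. Here $a+1\in I$. Replace $f_{a+1}$ by $f_{a+1}+\ep e_p$, replace the coefficient $t_{a+1}=0$ by $\ep$, and solve for $f_a$. The solution lies in $\hV_p$. Since $f_i(p)=0$ for $i<a$, we get $\xi(f^\ep)=-\ep(f_{a+1}(p)+\ep)/t_a$.

\item[Case 3.] $j=a$ and $w(a+1)\le y$. No family is needed. The relation is supported on $I_w(a,y)$, and $d_w(a,y)\ge d_w(b,y)+1$. Thus $\ord_fG\ge\ord_fF-1\ge d_w(b,y)$.
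\end{enumerate}

Now put $w'=ws_a$. The polynomial $G\circ\sigma$ has the degrees required for $w'$. We must show that $\ord_fG\ge d_{w'}(b,y)$ whenever the $f_i$ with $i\in s_aI_{w'}(b,y)$ are dependent. If $b\not\equiv a$, then $s_aI_{w'}(b,y)=I_w(b,y)$ and $d_{w'}(b,y)=d_w(b,y)$, so this has been proved. Let $b=a$. If $y<w(a)$, then
$$s_aI_{w'}(a,y)\subseteq I_w(a+1,y),\qquad d_{w'}(a,y)=d_w(a+1,y).$$
If $y\ge w(a)$, then
$$s_aI_{w'}(a,y)=I_w(a-1,y),\qquad d_{w'}(a,y)=d_w(a-1,y)-1.$$
Since $a\pm1\not\equiv a$, both cases follow from what we have shown.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:contain}, it is enough to show that the $\Delta_T$ with $T\in\B(w,\ph)$ form a basis of $P(w,\ph)$. We use induction on $\ell(w)$, the case $\ell(w)=0$ being clear. Note that restriction to $X_\psi$ maps $P(w,\ph)$ into $P(w,\psi)$ for every flag $\psi\le\ph$.

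Call $\ph\mapsto\ph^a$ a \emph{step} if $a$ is a corner, or if $\ph(a-1)<\ph(a)$ and row $a$ is empty. Let $N$ be the space of $F\in P(w,\ph)$ that vanish on $X_{\ph^a}$. We claim that for every step,
\begin{equation}\label{eq:claim}
\{\Delta_T\mid T\in\B(w,\ph)\setminus\B(w,\ph^a)\}\ \text{ is a basis of } N.
\end{equation}
If row $a$ is empty, then $F$ does not involve $f_a$, so $N=0$ and the set is empty. The same is true if $a$ is a corner but not a descent, by Lemmas~\ref{lem:labels} and~\ref{lem:division}(1). Suppose that $a$ is a corner and a descent. By Lemma~\ref{lem:division}(2) we have a map
\begin{equation}\label{eq:iso}
N\longrightarrow P(ws_a,\ph^a),\qquad F\longmapsto\bigl((F/\xi)\circ\sigma\bigr)\big|_{X_{\ph^a}}.
\end{equation}
It is injective, by Lemma~\ref{lem:division}(1) applied to $ws_a$. Let $T$ be as in \eqref{eq:claim}. The lowest box of column $w(a+1)$ lies in row $a$ and has label $p=\ph(a)$, and $f_i(p)=0$ for $i<a$. Expanding the determinant of this column gives $\Delta_T=\xi\cdot(\Delta_{T'}\circ\sigma)$. So $\Delta_T\in N$, and \eqref{eq:iso} sends it to $\Delta_{T'}$. By Lemma~\ref{lem:labels} and induction, these images form a basis. This proves \eqref{eq:claim}, and shows that \eqref{eq:iso} is an isomorphism.

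A step is always available. To see this, let $j$ be an empty row. If $\ph(j-1)<\ph(j)$, take $a=j$. Otherwise the smallest $a$ with $\ph(a)=\ph(j)$ is a corner. We therefore get an infinite sequence of steps $\ph=\ph_0,\ph_1,\ph_2,\dots$. Each step lowers the sum of the values on $\{1,\dots,n\}$, and these values differ by at most $m$. Hence $\ph_s(i)\to-\infty$ for every $i$.

Let $N_s$ be the space of $F\in P(w,\ph)$ that vanish on $X_{\ph_s}$. Then $N_0=0$. Every $F$ lies in some $N_s$, since it involves finitely many coordinates and has no constant term. The quotient $N_{s+1}/N_s$ embeds in the space $N$ of the step $\ph_s\mapsto\ph_{s+1}$. By \eqref{eq:claim}, it has as a basis the $\Delta_T$ with $T\in\B(w,\ph_s)\setminus\B(w,\ph_{s+1})$. These sets of labellings partition $\B(w,\ph)$.
\end{proof}

\section{Specht Modules and Affine Stanley Symmetric Functions}

From now on we work over $\CC$. Let $\Lambda$ be the ring of symmetric functions over $\QQ$, with power sums $\pp_s$, monomial functions $\mm_\mu$, Schur functions $s_\lambda$, and involution $\omega$. We write $\ch$ for the Frobenius characteristic as well as for characters. Square brackets denote plethysm, in which $q$ and the $x_p$ are treated as variables.

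\subsection{Affine Specht Modules}

Let $\ell=\ell(w)$, and let $\Gamma$ be the group of permutations of the boxes of $D(w)$ that commute with $\tau$. It permutes the $\ell$ cells, and there is an exact sequence
$$1\longrightarrow\ZZ^\ell\longrightarrow\Gamma\longrightarrow\Sigma_\ell\longrightarrow1.$$
We pull the sign character back to $\Gamma$. The elements that preserve every row form a finite subgroup, and so do those that preserve every column. Let $\rr\in\CC[\Gamma]$ be the sum of the former, and let $\cc$ be the signed sum of the latter.

\begin{definition}[Affine Specht modules]
The \emph{Specht module} of $w$ is the left ideal $\Sp(w)=\CC[\Gamma]\,\cc\rr$. For a finitely generated $\CC[\Gamma]$-module $M$, the homology groups $H_i(\ZZ^\ell;M)$ are finite-dimensional representations of $\Sigma_\ell$, and we put
$$\chi(M)=\sum_{i=0}^\ell(-1)^i\ch H_i(\ZZ^\ell;M)\in\Lambda .$$
\end{definition}

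\begin{theorem}\label{thm:specht}
For every $w\in\ASigma_n$,
$$\chi(\Sp(w))=\AF_w .$$
As a module over the Laurent polynomial ring $\CC[\ZZ^\ell]$, the Specht module is torsion-free, and its rank is the number of reduced words of $w$.
\end{theorem}

If $w$ is finite, then $\Sp(w)$ is induced from the usual Specht module of the Rothe diagram. Its homology lies in degree $0$, and we recover the theorem of \cite{Kr,RS}.

\begin{example}
Let $w=s_0s_2s_1=[4,0,2]\in\ASigma_3$. The cells are represented by the boxes $(1,0)$, $(1,2)$, $(1,3)$, and the first and last of these lie in congruent columns. With this numbering, the row group is $\Sigma_3$ and $\cc\rr=(1-z_3/z_1)\rr$, where $z_t$ translates the $t$-th cell by $\tau^{-1}$. Thus $\Sp(w)$ is isomorphic to the ideal $(z_1-z_2,z_2-z_3)$ of $\CC[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$, which has rank one. By the Koszul resolution, $H_0$ is the standard representation and $H_1$ is the sign representation. So $\chi(\Sp(w))=s_{21}-s_{111}=\mm_{21}+\mm_{111}=\AF_w$.
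\end{example}

\subsection{Graded Characters}

It is convenient to reverse the symmetrizers. Put $W(w)=\CC[\Gamma]\,\rr\cc$ and $\chi_w=\chi(W(w))$. Transposing the diagram shows that $\Sp(w)\cong W(w^{-1})\otimes\sgn$, so it is enough to prove
\begin{equation}\label{eq:goal}
\omega\chi_w=\AF_{w^{-1}}.
\end{equation}
The next lemma relates $\chi_w$ to the modules of the previous section. For an interval $J$ of $n$ consecutive integers, let $\ph_J$ be the flag that takes the value $m$ on $J$. Put
$$Y=\sum_{p\le m}x_p=\frac{x_1+\dots+x_m}{1-q}.$$

\begin{lemma}\label{lem:graded}
There is an element $\Phi^J_w\in\Lambda[q^{\pm1}]$, homogeneous of degree $\ell$ and independent of $m$, such that $\SP(w,\ph_J)=\Phi^J_w[Y]$ and $\Phi_w^J|_{q=1}=\chi_w$.
\end{lemma}

\begin{proof}
Represent the cells by the boxes in the rows $J$, and let $z_t$ translate the $t$-th cell by $\tau^{-1}$. This identifies $\CC[\Gamma]$ with $\CC[z_1^{\pm1},\dots,z_\ell^{\pm1}]\rtimes\Sigma_\ell$. We grade it by $\deg z_t=1$. Elements of $\Gamma$ of finite order have degree $0$, so $\rr$ and $\cc$ have degree $0$. Let $A=\CC[z_1,\dots,z_\ell]\rtimes\Sigma_\ell$.

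The graded module $A\rr\cc$ has a finite resolution with terms $\CC[z_1,\dots,z_\ell]\otimes U_i$, where the $U_i$ are finite-dimensional graded representations of $\Sigma_\ell$. Let $\Phi$ be the alternating sum of their graded Frobenius characteristics. Inverting the $z_t$ gives a $\Gamma$-equivariant resolution of $W(w)$ by free $\CC[\ZZ^\ell]$-modules, and the coinvariants of its terms are the $U_i$. Hence $\Phi|_{q=1}=\chi_w$.

Think of a pure tensor in $V^{\otimes\ell}$ as a family of vectors $v_\beta$, indexed by the boxes $\beta$, with $v_{\tau^{-1}\beta}=zv_\beta$. Then $\Gamma$ acts on the right, and $z_t$ acts by $z$ on the $t$-th factor. Apply the exact functor $(\CC^m)^{\otimes\ell}\otimes_{\Sigma_\ell}-$, where $\CC^m$ is the span of $e_1,\dots,e_m$. It takes $\CC[\Gamma]$ to $V^{\otimes\ell}$ and $A\rr\cc$ to $V_m^{\otimes\ell}\rr\cc$. Applied to the resolution, it shows that the latter space has character $\Phi[Y]$.

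Symmetric tensors are spanned by powers, so $V_m^{\otimes\ell}\rr$ is spanned by the families $v_{(i,y)}=f_i$ with $f\in X_{\ph_J}$ and $f_i\in V$. Now represent the cells by the boxes in columns $1,\dots,n$ instead. This multiplies all weights by a power $q^h$ that does not depend on $m$, and $\cc$ becomes antisymmetrization along these columns. Thus $V_m^{\otimes\ell}\rr\cc$ becomes $S(w,\ph_J)$. By Theorem~\ref{thm:basis} we may take $\Phi^J_w=q^h\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
Let $j$ be an empty row of $D(w)$, let $J=\{j-n+1,\dots,j\}$, and take $m>\ell$. Starting from $\ph_J$, lower the flag at $j-n+1,\dots,j-1$ in this order. Each of these is a corner when it is reached. The resulting flag $\psi$ agrees with $\ph_J-1$ outside the rows congruent to $j$. As those rows are empty,
$$\SP(w,\psi)=\SP(w,\ph_J-1)=\Phi^J_w[Y-x_m].$$
On the other hand, the last expression in \eqref{eq:rec} writes each lowered flag in terms of the previous one. Using it $n-1$ times, we get
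\begin{equation}\label{eq:strip}
\Phi^J_w[Y-x_m]=\sum_{w=uv}(-x_m)^{\ell(v)}q^{h(u,v)}\,\Phi^J_u[Y]
\end{equation}
for some integers $h(u,v)$. The sum is over length-additive factorizations in which $v$ is a subword of $s_{j-n+1}\cdots s_{j-1}$. These $v$ are the cyclically increasing elements that do not involve $s_j$.

The last restriction is automatic. Indeed, let $v$ be cyclically increasing, and suppose that $s_j$ occurs in a maximal run $s_as_{a+1}\cdots s_b$ of $v$, with $a\le j\le b$. Then $(j,b+1)$ is an inversion of $v$. If $w=uv$ is length-additive, it is also an inversion of $w$, which is impossible since row $j$ is empty.

Since $m>\ell$, the elements $x_m,\pp_1[Y],\dots,\pp_\ell[Y]$ are algebraically independent over $\QQ(q)$. So \eqref{eq:strip} remains true with a general alphabet $X$ and a new variable $x$ in place of $Y$ and $x_m$. We may then set $q=1$, which gives
$$\chi_w[X-x]=\sum_{w=uv}(-x)^{\ell(v)}\chi_u[X].$$
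This holds for every $w$, and the sum is over all length-additive factorizations with $v$ cyclically increasing. Iterating, and using $\chi_u[0]=\delta_{u,\id}$, we find that for independent variables $x_1,\dots,x_r$,
$$(-1)^\ell\chi_w[-x_1-\dots-x_r]=\sum_{w=v_r\cdots v_1}x_1^{\ell(v_1)}\cdots x_r^{\ell(v_r)},$$
with all $v_t$ cyclically increasing. The left side is $\omega\chi_w(x_1,\dots,x_r)$ and the right side is $\AF_{w^{-1}}(x_1,\dots,x_r)$. This proves \eqref{eq:goal}.

The Specht module is torsion-free because it lies in $\CC[\Gamma]$. Its rank is the alternating sum of the dimensions of the groups $H_i(\ZZ^\ell;\Sp(w))$. This is the coefficient of $x_1\cdots x_\ell$ in $\AF_w$, which counts the reduced words of $w$.
\end{proof}

\section{Schubert Polynomials and Positivity}

In this section we take $m=n$ unless we say otherwise, and we write
$$S_w=S(w,\id),\qquad\SP_w=\SP(w,\id)=\ch S_w.$$
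Thus the flag condition is $T(i,y)\le i$. For finite $w$, setting $q=0$ keeps only the labellings with positive labels in columns $1,\dots,n$, and gives the ordinary Schubert polynomial by \cite{FGRS}.

\subsection{Divided Differences}

The group $\ASigma_n$ acts on $\QQ((q))[x_1,\dots,x_n]$ by $x_p\mapsto x_{w(p)}$. It fixes the monomial $\pi=x_1\cdots x_n$. Put
$$\alpha_a=x_a-x_{a+1},\qquad\partial_a=\alpha_a^{-1}(1-s_a).$$
Then $\partial_{a-n}=q^{-1}\partial_a$. Up to normalization, these are the deformed Demazure operators of \cite{El,EJY}.

\begin{theorem}\label{thm:schubert}
\begin{enumerate}[\rm(1)]
\item We have $\partial_a\SP_w=\gamma(w,a)\,\SP_{ws_a}$ for all $w$ and $a$.
\item The $\SP_w$ form a basis of $\QQ((q))[x_1,\dots,x_n]/(\pi)$.
\item The structure constants of this basis lie in $\ZZ[q^{\pm1}]$. At $q=1$ they are the Schubert structure constants of the cohomology of the affine flag variety of $SL_n$.
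\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\ph$ be obtained from $\id$ by adding $1$ to the values on $a+n\ZZ$. Then $a$ is a corner of $\ph$ and $\ph^a=\id$. No value of $\ph$ is congruent to $a$, so $S(w,\ph)$ is stable under the map $e_p\mapsto e_{s_a(p)}$. By Theorem~\ref{thm:basis} and \eqref{eq:rec}, the polynomial
$$\SP_w+\gamma(w,a)\,x_{a+1}\,\SP_{ws_a}$$
is therefore $s_a$-invariant. If $a$ is not a descent, this says that $\partial_a\SP_w=0$. If $a$ is a descent, then $\SP_{ws_a}$ is invariant by the previous case, and the formula follows from $\partial_ax_{a+1}=-1$.

(2) Choose a reduced word $a_1\cdots a_\ell$ of $w$. By (1), we can multiply $\partial_{a_1}\cdots\partial_{a_\ell}$ by a power of $q$ to get an operator $\partial_w$ with $\partial_w\SP_u=\delta_{uw}$ for all $u$ of length $\ell$. It kills the multiples of $\pi$ of degree $\ell$, since it commutes with $\pi$ and lowers degrees by $\ell$. So the $\SP_u$ are independent modulo $\pi$. The bijection $u\mapsto(c_i(u))$ shows that the number of $u$ of length $\ell$ is the number of monomials of degree $\ell$ not divisible by $\pi$. Hence every $F$ that is homogeneous of degree $\ell$ has the expansion
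\begin{equation}\label{eq:expand}
F\equiv\sum_{\ell(w)=\ell}(\partial_wF)\,\SP_w\pmod\pi .
\end{equation}

(3) We can compute $\partial_w(\SP_u\SP_v)$ by repeated use of (1), the rule
$$\partial_a(FG)=(\partial_aF)G+F(\partial_aG)-\alpha_a(\partial_aF)(\partial_aG),$$
and the values $\partial_b\alpha_a\in\ZZ[q^{\pm1}]$. At $q=1$ these values are the entries of the affine Cartan matrix. The same three rules, with $q=1$, hold for the Schubert classes, the classes of the simple roots, and the divided difference operators in the cohomology of the affine flag variety \cite{KK}. The two computations therefore agree term by term.
\end{proof}

We call $F$ \emph{Schubert positive} if all coefficients in \eqref{eq:expand} lie in $\NN[q^{\pm1}]$.

\begin{example}
Let $n=2$. Then $\SP_{s_1}=x_1+x_0+x_{-1}+\cdots$ and $\SP_{s_0s_1}=q^{-1}s_{2}[\SP_{s_1}]$, where $s_2$ denotes the Schur function. Modulo $x_1x_2$ we have $s_{11}[\SP_{s_1}]\equiv q^2\SP_{s_0s_1}$, so that $\SP_{s_1}^2\equiv(q+q^2)\SP_{s_0s_1}$.
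\end{example}

\subsection{Cohen--Macaulay Modules}

For any $m$, a \emph{polynomial module of degree $\ell$} is a weight-graded $\bb$-subquotient of a finite direct sum of tensor products $V_{p_1}\otimes\dots\otimes V_{p_\ell}$. The modules $S(w,\ph)$ are polynomial of degree $\ell(w)$. The central element $z^s\in\bb$ acts on such a tensor product as $\theta_s=z_1^s+\dots+z_\ell^s$. Hence the ring
$$\Lambda_\ell=\CC[z_1,\dots,z_\ell]^{\Sigma_\ell}=\CC[\theta_1,\dots,\theta_\ell]$$
acts by $\bb$-endomorphisms on every polynomial module $M$ of degree $\ell$, and $M$ is finitely generated over it. For $c\in\NN^m$, let $M_c$ be the sum of the weight spaces of weights $x^cq^d$, $d\in\ZZ$. It is a direct summand of $M$ as a $\Lambda_\ell$-module.

\begin{definition}[Cohen--Macaulay modules]
Let $m=n$. A polynomial module $M$ of degree $\ell$ is \emph{Cohen--Macaulay} if $M_c$ is a free $\Lambda_\ell$-module whenever $c$ has a zero entry.
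\end{definition}

\begin{proposition}\label{prop:cm}
Every $S_w$ is Cohen--Macaulay. Tensor products and direct summands of Cohen--Macaulay modules are Cohen--Macaulay.
\end{proposition}

We deduce this from a statement about smaller drifts.

\begin{lemma}\label{lem:free}
Let $1\le m<n$, and let $\ph$ be a flag whose increments $\ph(i+1)-\ph(i)$ are all $0$ or $1$. Then $S(w,\ph)$ is a free $\Lambda_{\ell(w)}$-module.
\end{lemma}

\begin{proof}
We use induction on $\ell=\ell(w)$, the case $\ell=0$ being clear. First let $a$ be a corner of any flag $\psi$. The quotient $S(w,\psi)/S(w,\psi^a)$ is dual to the space $N$ in \eqref{eq:claim}. It is zero if $a$ is not a descent, and otherwise \eqref{eq:iso} identifies it with $S(ws_a,\psi^a)$, up to a shift of weights. This identification commutes with each $\theta_s$. Indeed, $\theta_s$ acts on polynomials as the derivation $F\mapsto\frac{d}{dt}F((1+tz^s)f)|_{t=0}$, which kills $\xi$ and commutes with $\sigma$ and with restriction.

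Next we pass from $\ph$ to $\ph'=\ph-m$ by lowering at corners. Such a move keeps the increments in $\{0,1\}$. Suppose that we have reached $\psi\ge\ph'$ with $\psi\ne\ph'$. Among the $i$ with $\psi(i)>\ph'(i)$, let $a$ maximize the periodic function $\psi(i)-mi/n$. If $\psi(a-1)=\psi(a)$, then $a-1$ is a better choice, since $m>0$. If $\psi(a+1)=\psi(a)+1$, then $a+1$ is a better choice, since $m<n$. So $a$ is a corner and $\psi^a\ge\ph'$. After finitely many moves we reach $\ph'$.

Multiplication by $\zeta=z_1\cdots z_\ell$ maps $S(w,\ph)$ isomorphically onto $S(w,\ph')$. Therefore $S(w,\ph)/\zeta S(w,\ph)$ has a finite filtration whose quotients are, by induction, free over $\Lambda_{\ell-1}=\Lambda_\ell/(\zeta)$. A finitely generated graded module is free if $\zeta$ acts injectively on it and the cokernel is free over $\Lambda_\ell/(\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cm}]
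Fix $r\in\{1,\dots,n\}$. The sum of the $(S_w)_c$ with $c_r=0$ is obtained from $S_w$ by setting $e_p=0$ for all $p\equiv r$. If we number the remaining basis vectors consecutively, it becomes a module $S(w,\ph)$ with drift $n-1$ and increments in $\{0,1\}$. It is free by Lemma~\ref{lem:free}, and so are its graded direct summands.

Let $M$ and $M'$ be Cohen--Macaulay of degrees $\ell$ and $\ell'$. If $c_r=0$, then $(M\otimes M')_c$ is a sum of modules $M_{c'}\otimes M'_{c''}$ with $c'_r=c''_r=0$. These are free over $\Lambda_\ell\otimes\Lambda_{\ell'}$, which is free over $\Lambda_{\ell+\ell'}$. The statement on direct summands is clear.
\end{proof}

\subsection{A Criterion for Schubert Positivity}

We can now state the main theorem of this section.

\begin{theorem}\label{thm:positive}
The character of every Cohen--Macaulay module is Schubert positive.
\end{theorem}

We will write each coefficient as an Euler characteristic and show that only one homology group contributes. The last step is a form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

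Fix integers $a_1,\dots,a_\ell$, with $\ell\ge1$. A \emph{lattice flag} is a chain $(L_p)_{p\in\ZZ}$ of lattices in $\bigcup_p\hV_p=\CC((z))^n$ with $\dim L_p/L_{p-1}=1$ and $L_{p-n}=zL_p$. The \emph{Bott--Samelson variety} $Z$ consists of the sequences of lattice flags $L^0,L^1,\dots,L^\ell$ such that $L^0_p=\hV_p$ for all $p$, and $L^t_p=L^{t-1}_p$ for $p\not\equiv a_t$. It is a tower of $\ell$ projective line bundles \cite{Kum}.

The graded dual $M^\vee$ of a polynomial module is a rational module for the Iwahori group, extended by loop rotation. It therefore defines an equivariant quasi-coherent sheaf $\mathcal M^\vee$ on $Z$, in a way that is exact and compatible with tensor products. For $M=V_p$ we get the sheaf $\mathcal V_p^\vee$ of continuous linear forms on $L^\ell_p$. Define
$$\mathcal L=\bigotimes_{t=1}^\ell L^t_{a_t}/L^t_{a_t-1},\qquad\HH_i(M)=H^i(Z,\mathcal M^\vee\otimes\mathcal L)^\vee .$$
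The functors $\HH_i$ take short exact sequences to long exact sequences, and they vanish unless $0\le i\le\ell$.

\begin{lemma}\label{lem:homology}
Let $M$ be a polynomial module of degree at most $\ell$.
\begin{enumerate}[\rm(1)]
\item $\sum_i(-1)^i\ch\HH_i(M)=\partial_{a_1}\cdots\partial_{a_\ell}\ch M$.
\item All $\HH_i(M)$ vanish if the degree of $M$ is less than $\ell$, or if every weight of $M$ is divisible by $\pi$.
\item Each $\HH_i(M)$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $M$ is one-dimensional, with weight $\mu$. Put $a=a_\ell$, and let $g$ and $h$ be the exponents of $x_a$ and $x_{a+1}$ in $\mu$. On a fiber of the last bundle in the tower, $\mathcal M^\vee\otimes L^\ell_a/L^\ell_{a-1}$ has degree $g-h-1$. By the cohomology of line bundles on $\mathbb P^1$, its direct images vanish if $g=h$. Otherwise there is a single direct image, in degree $0$ if $g>h$ and in degree $1$ if $g<h$. It is the sheaf of a module with character $\partial_a\mu$ or $-\partial_a\mu$, respectively.

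Using composition series and the Leray spectral sequence, we get (1) for finite-dimensional $M$. We also see that every weight of $\HH_i(M)$ arises from a weight of $M$ by successively applying $\partial_{a_\ell},\dots,\partial_{a_1}$ and choosing a monomial each time. These operations change the exponent of $q$ by a bounded amount. The part of $M$ of large degree in $q$ is a submodule of finite codimension, and cohomology commutes with direct limits. So both statements hold for all $M$. Since $\partial_a$ lowers the degree of a polynomial by one and preserves divisibility by $\pi$, (2) follows.

For (3), let first $M=V_{p_1}\otimes\dots\otimes V_{p_\ell}$. We have $L^t_p\supseteq L^{t-1}_{p-1}$, so for small enough $r$ the fixed lattice $\hV_r$ lies in every $L^\ell_{p_t}$ at all points of $Z$. Restriction of linear forms gives surjections $\mathcal V^\vee_{p_t}\to V_r^\vee\otimes\mathcal O_Z$, whose kernels are vector bundles of finite rank. The tensor product of these $\ell$ two-term complexes resolves a vector bundle $\mathcal E$. Its first term is $\mathcal M^\vee$. Every other term is a direct sum of sheaves of tensor products with fewer than $\ell$ factors, so by (2) it has no cohomology after twisting by $\mathcal L$. Hence $\HH_i(M)$ is dual to $H^i(Z,\mathcal E\otimes\mathcal L)$, which is finite-dimensional.

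Now let $M$ be any polynomial module of degree $\ell$. We claim that it is a quotient of a finite sum $M'$ of such tensor products. The space $\bb$ is closed under composition. For $g\in\bb$, the operator $g^{\otimes\ell}$ is a polynomial in the Lie algebra actions of $g,g^2,\dots,g^\ell$, so it acts on $M$. Identify $\bb$ with $V_1\times\dots\times V_n$ by $g\mapsto(ge_1,\dots,ge_n)$. If $v\in M$ has weight $x^cq^d$, then $g\mapsto g^{\otimes\ell}v$ is polynomial and homogeneous of degree $c_i$ in $ge_i$. It therefore defines a homomorphism $\bigotimes_i\Sym^{c_i}V_i\to M$ whose image contains $v$. The shift by $q^d$ can be absorbed using $zV_p=V_{p-n}$. Since $M$ is generated by finitely many weight vectors, the claim follows.

The kernel $M''$ of $M'\to M$ is again a polynomial module. The exact sequence $\HH_i(M')\to\HH_i(M)\to\HH_{i-1}(M'')$ now proves (3) by induction on $i$.
\end{proof}

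\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $M$ be Cohen--Macaulay of degree $\ell\ge1$, and let $a_1\cdots a_\ell$ be a reduced word. By \eqref{eq:expand} and Lemma~\ref{lem:homology}, it is enough to show that $\HH_i(M)=0$ for $i>0$.

Put $M^s=M/(\theta_1,\dots,\theta_s)M$, with $M^0=M$. The sequence $\theta_1,\dots,\theta_\ell$ is regular on $M_c$ whenever $c$ has a zero entry. So every weight of the kernel of $\theta_s$ on $M^{s-1}$ is divisible by $\pi$, and this kernel has no homology by Lemma~\ref{lem:homology}(2). We obtain exact sequences
$$\HH_{i+1}(M^s)\longrightarrow\HH_i(M^{s-1})\xrightarrow{\ \theta_s\ }\HH_i(M^{s-1}).$$
The space $\HH_i(M^{s-1})$ is finite-dimensional, and $\theta_s$ raises the degree in $q$. If this space is nonzero, then $\theta_s$ has a nonzero kernel on it, and so $\HH_{i+1}(M^s)\ne0$. Repeating this for $s=1,\dots,\ell$, we see that $\HH_i(M)\ne0$ implies $\HH_{i+\ell}(M^\ell)\ne0$. Since $\dim Z=\ell$, this forces $i=0$.
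\end{proof}

\subsection{Plethysm and Affine Schur Functions}

\begin{corollary}\label{cor:products}
For all affine permutations $u_1,\dots,u_r$ and partitions $\lambda^1,\dots,\lambda^r$, the product
$$s_{\lambda^1}[\SP_{u_1}]\cdots s_{\lambda^r}[\SP_{u_r}]$$
is Schubert positive.
\end{corollary}

\begin{proof}
It is the character of a tensor product of Schur functors applied to the $S_{u_t}$. This module is a direct summand of a tensor product of Schubert modules, so Proposition~\ref{prop:cm} and Theorem~\ref{thm:positive} apply.
\end{proof}

We finish by removing the parameter $q$. An affine permutation $u$ is \emph{Grassmannian} if $u(1)<\dots<u(n)$, and $\AF_u$ is then called an \emph{affine Schur function}, or a dual $k$-Schur function with $k=n-1$. Let $\mathcal I\subset\Lambda$ be the ideal generated by the $\pp_s$ with $s\ge n$. It is spanned by the $\mm_\mu$ with $\mu_1\ge n$. We use two theorems of Lam. First, $\omega\AF_{w^{-1}}\equiv\AF_w$ modulo $\mathcal I$ \cite[Theorem 15 and Proposition 17]{Lam06}. Secondly, every $\AF_w$ is a nonnegative integer combination of affine Schur functions \cite{Lam08}. The latter paper also identifies $\Lambda/\mathcal I$ with the cohomology of the affine Grassmannian, and the affine Schur functions with its Schubert basis.

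\begin{corollary}\label{cor:plethysm}
Let $F$ be a finite sum of affine Stanley symmetric functions, and let $\lambda$ be a partition. Then $s_\lambda[F]$ is congruent modulo $\mathcal I$ to a nonnegative integer combination of affine Schur functions.
\end{corollary}

\begin{proof}
By Lam's positivity theorem and the Littlewood--Richardson rule, it is enough to treat a product $\prod_ts_{\lambda^t}[\AF_{u_t}]$ with every $u_t$ Grassmannian.

Let $J=\{1,\dots,n\}$, and write $\Phi_u=\Phi_u^J$. We can pass from $\ph_J$ to $\id$ by lowering at the corners $1,\dots,n-1$, then at $1,\dots,n-2$, and so on. If $u$ is Grassmannian, none of these is a descent. By \eqref{eq:rec}, Lemma~\ref{lem:graded}, and \eqref{eq:goal},
$$\SP_u=\Phi_u[Y],\qquad\Phi_u|_{q=1}=\omega\AF_{u^{-1}}\equiv\AF_u\pmod{\mathcal I}.$$

Put $K=\prod_ts_{\lambda^t}[\Phi_{u_t}]\in\Lambda[q^{\pm1}]$. By Corollary~\ref{cor:products}, $K[Y]\equiv\sum_wa_w(q)\SP_w$ modulo $\pi$, with $a_w\in\NN[q^{\pm1}]$. Since $K[Y]$ is symmetric in $x_1,\dots,x_n$, it is killed by $\partial_1,\dots,\partial_{n-1}$. By \eqref{eq:expand}, only Grassmannian $w$ occur. Thus $K'=K-\sum_wa_w(q)\Phi_w$ satisfies $K'[Y]=0$ when $x_n=0$.

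Set $x_n=0$, so that $\pp_s[Y]=\pp_s(x_1,\dots,x_{n-1})/(1-q^s)$. The elements $t_s=\pp_s[Y]$ with $s<n$ are algebraically independent. For $s\ge n$, the power sum $\pp_s(x_1,\dots,x_{n-1})$ is a polynomial in the $(1-q^j)t_j$, $j<n$, with no constant or linear term. So $\pp_s[Y]$ is a polynomial in the $t_j$ whose coefficients vanish at $q=1$. Setting $q=1$ in $K'[Y]=0$ therefore shows that $K'|_{q=1}\in\mathcal I$.

Finally, $\mathcal I$ is stable under $G\mapsto\pp_s[G]$, so plethysm respects congruences modulo $\mathcal I$. We conclude that
\[
\prod_ts_{\lambda^t}[\AF_{u_t}]\equiv K|_{q=1}\equiv\sum_wa_w(1)\,\AF_w\pmod{\mathcal I}.\qedhere
\]
\end{proof}

\end{document}
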